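# A short proof of Hölder continuity of core entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the theorem of Haßler and Schleicher that the core entropy $h$ of quadratic polynomials is Hölder continuous at $\theta$ with every exponent below $h(\theta)/\log 2$. The proof needs no hypothesis on recurrence, on the Hubbard tree or on renormalization. It gives a uniform modulus of continuity, and at non-recurrent angles it reaches the exponent $h(\theta)/\log 2$ itself.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$, with distance $|x-y|$. Let $h:\mathbb T\to[0,\log 2]$ be the core entropy of quadratic polynomials as a function of the external angle; Section 2 recalls the definition. An angle $\theta$ is *non-recurrent* if, for some $a\in(0,1)$, none of the distances $|2^k\theta-\theta|$ lies in $(0,a)$. As in [HS], this includes periodic angles.

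### Known results

Core entropy was introduced by Thurston [T+]. Tiozzo [Ti1] and Dudko–Schleicher [DS] proved that it is continuous. Bruin–Schleicher [BS] and Tiozzo conjectured that its local Hölder exponent is $h(\theta)/\log2$. Jung [J] found such asymptotics at rational angles, and Tiozzo [Ti2] treated real parameters. The main theorem of [HS] is the following.

**Theorem (Haßler–Schleicher).** *Let $\theta$ be non-recurrent. Suppose that its Hubbard tree is finite, or that it is renormalizable with a base sequence of positive core entropy. Then for every $\varepsilon\in(0,h(\theta))$, the function $h$ is Hölder continuous locally at $\theta$ with exponent $(h(\theta)-\varepsilon)/\log 2$.*

Their proof uses inclusion and branch theorems for Hubbard trees, continuity of $h$, and three cases according to the type of renormalization.

Recently Kewarth [K] proved that the supremum of the pointwise Hölder exponents at $\theta$ equals $h(\theta)/\log 2$ whenever $h(\theta)>0$, together with the analogue for unicritical polynomials of any degree. This contains the theorem above. His proof uses Tiozzo's infinite graphs and their spectral determinants. He builds a first-return matrix of power series, shows that the entropy zero of the determinant is simple, deduces a theorem for kneading sequences, and transfers it to angles.

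### What is new

For $n\ge1$ put
$$P_n(\theta)=1+\#\{1\le k\le n:\ 0<|2^k\theta-\theta|<2^{k-n}\}\ \le\ n+1 .$$

**Theorem 1.** *For every $h_0>0$ there is a constant $C$ such that, if $h(\theta)\ge h_0$, $n\geq 1$ and $|\varphi-\theta|\le 2^{-n}$, then*
$$|h(\varphi)-h(\theta)|\le C\,P_n(\theta)\,e^{-nh(\theta)} .$$

**Corollary 2.** *The function $h$ is continuous. Moreover, let $h(\theta)\ge h_0>0$.*

**(a)** *There is $C'$, depending only on $h_0$, such that for all $\varphi\ne\theta$,*
$$|h(\varphi)-h(\theta)|\le C'\,|\varphi-\theta|^{h(\theta)/\log 2}\,\log\frac1{|\varphi-\theta|}.$$

**(b)** *If $\theta$ is non-recurrent, there is $C_\theta$ such that for all $\varphi$,*
$$|h(\varphi)-h(\theta)|\le C_\theta\,|\varphi-\theta|^{h(\theta)/\log 2}.$$

**(c)** *For every $\varepsilon\in(0,h(\theta))$ there is a neighbourhood $U$ of $\theta$ such that for all $\varphi,\psi\in U$,*
$$|h(\varphi)-h(\psi)|\le|\varphi-\psi|^{(h(\theta)-\varepsilon)/\log 2}.$$

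Each of (a), (b), (c) implies both cases of the Haßler–Schleicher theorem. These bounds are also sharper than the Hölder bounds in the main theorems of [HS] and [K]. We do not reprove Kewarth's result that the exponent is optimal.

The main contribution is the proof. We write $e^{h(\theta)}$ as the spectral radius of a positive operator $T_\theta$, acting on a space that does not depend on $\theta$. This operator has an eigenfunction $d$ which is a pseudometric on the circle. Applying $T_\varphi$ to the two functions $d\pm b$, with $b$ a small constant, bounds $h(\varphi)$ from both sides. There are no determinants, no simple zeros, no renormalization, and no transfer of estimates from kneading sequences to angles. The only outside tools in the estimates are Fekete's lemma and Tychonoff's theorem.

Several ingredients have precedents:

- The operator is Thurston's entropy algorithm [T+, Ti1], extended to all pairs of angles.
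- The construction of $d$ follows Milnor and Thurston's constant-slope model [MT].
- Kewarth [K, §4] uses an eigenvector on postcritical pairs that satisfies the triangle inequality. He shows that a return to distance zero at time $p$ forces $e^{ph}>2$. Lemma 5 is a quantitative form of this fact.
- Inequality (7) is of Lasota–Yorke type. Such inequalities are a standard route to spectral stability [KL]; see also [BR] on the entropy of maps with holes.

## 2. Core entropy as a spectral radius

Fix $\theta\in\mathbb T$. Its two preimages under doubling are the *critical angles*. They bound two open half circles. A pair $(x,y)$ is *separated* (by $\theta$) if $x$ lies in one of these open halves and $y$ in the other. In particular, a pair containing a critical angle is not separated. Let $c_0$ be a critical angle and $c_j=2^jc_0$, so that $c_1=\theta$.

On bounded functions $u:\mathbb T^2\to\mathbb R$, with the supremum norm, define $T=T_\theta$ by
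$$
Tu(x,y)=\begin{cases}u(2x,\theta)+u(\theta,2y)&\text{if $(x,y)$ is separated,}\\ u(2x,2y)&\text{otherwise.}\end{cases}
$$
This operator is linear and preserves order, and $1\le T\mathbf 1\le2$. Hence $\|T^n\|=\sup T^n\mathbf 1$, and by Fekete's lemma
$$\lambda=\lambda(\theta):=\lim_n\|T^n\|^{1/n}=\inf_n\|T^n\|^{1/n}\in[1,2].$$

The number $T^nu(x,y)$ is the sum of $u$ over a list of pairs, which we call the *pieces* of $(x,y)$ at time $n$. At time $0$ the only piece is $(x,y)$. Step $k$ leads from time $k-1$ to time $k$. It *cuts* each separated piece $(v,w)$ into $(2v,\theta)$ and $(\theta,2w)$, and replaces every other piece $(v,w)$ by $(2v,2w)$. The number of pieces at time $n$ is $T^n\mathbf 1(x,y)$. Put
$$a_n=T^n\mathbf 1(c_0,c_1).$$

Let $\mathcal D$ be the cone of bounded, nonnegative, symmetric functions on $\mathbb T^2$ that satisfy the triangle inequality. They need not vanish on the diagonal, so $\mathbf 1\in\mathcal D$.

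**Lemma 3.** *We have $T\mathcal D\subset\mathcal D$ and*
$$\|T^n\|\le2(1+a_0+\dots+a_{n-1}).\tag{1}$$
*Consequently $a_n^{1/n}\to\lambda$.*

*Proof.* Let $u\in\mathcal D$. Only the inequality $Tu(x,z)\le Tu(x,y)+Tu(y,z)$ needs checking.

If $(x,z)$ is not separated, it holds because $Tu(v,w)\ge u(2v,2w)$ for all $v,w$. If $(x,z)$ is separated and $y$ is critical, it is an equality. In the remaining case we may assume by symmetry that $y$ lies in the same open half as $x$, and then
$$Tu(x,z)\le u(2x,2y)+u(2y,\theta)+u(\theta,2z)=Tu(x,y)+Tu(y,z).$$

Thus $T^n\mathbf 1\in\mathcal D$. Let $R_n=\sup_xT^n\mathbf 1(c_0,x)$, so that $R_0=1$ and $\|T^n\|\le2R_n$. The triangle inequality through $c_0$ gives
$$T^{n+1}\mathbf 1(c_0,x)=T^n\mathbf 1(c_1,2x)\le a_n+R_n .$$
So $R_{n+1}\le a_n+R_n$, which proves (1). Since $1\le a_n\le a_{n+1}$, we get $a_n\le\|T^n\|\le2(n+1)a_n$. ∎

**The identity $h=\log\lambda$.** We unwind the definition in [HS, §4]. The Hubbard tree of $\theta$, finite or infinite, carries a map with one critical point $z_0$, whose orbit we denote by $z_0,z_1,\dots$. Let $N(n)$ count the points in the interior of the path $[z_0,z_1]$ that first reach $z_0$ after $n-1$ iterations. These are the precritical points of depth $n$. By definition,
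$$h(\theta)=\limsup_n\tfrac1n\log^+N(n).$$

The tree has the kneading sequence of $\theta$. This means that $z_0$ lies in the interior of $[z_i,z_j]$ exactly when $(c_i,c_j)$ is separated. In that case the two halves of the path map homeomorphically onto $[z_{i+1},z_1]$ and $[z_1,z_{j+1}]$. Otherwise the path maps homeomorphically onto $[z_{i+1},z_{j+1}]$.

This is the rule that defines the pieces. So $N(n)$ is the number of cuts at step $n$ for the pair $(c_0,c_1)$, and $a_n=1+N(1)+\dots+N(n)$. By Lemma 3,
$$h(\theta)=\log\lambda(\theta).$$

From now on $h$ denotes $\log\lambda$ at every angle. This includes the angles for which [HS] defines no tree, namely $0$ and the irrational angles with periodic kneading sequence. At rational angles the definition above is the classical one [HS, §4], and we prove below that $\log\lambda$ is continuous. It therefore agrees everywhere with the continuous function of [Ti1, DS].

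## 3. An expanding pseudometric

In Sections 3 and 4 we assume $\lambda=\lambda(\theta)>1$.

**Lemma 4.** *There is a pseudometric $d$ on $\mathbb T$ with*
$$Td=\lambda d,\qquad d(c_0,c_1)=1,\qquad d\le\frac2{\lambda-1}.$$

*Proof.* For $0<t<1/\lambda$ put
$$A(t)=\sum_{n\ge0}a_nt^n,\qquad d_t=\frac1{A(t)}\sum_{n\ge0}t^n\,T^n\mathbf 1\in\mathcal D .$$
Then $d_t(c_0,c_1)=1$ and $t\,Td_t=d_t-1/A(t)$. By $\lambda^n\le\|T^n\|$ and (1),
$$\frac1{1-\lambda t}\le\sum_{n\ge0}t^n\|T^n\|\le\frac{2\,(1+tA(t))}{1-t}.$$
So $A(t)\to\infty$ as $t\uparrow1/\lambda$. Also $d_t\le 2(t+1/A(t))/(1-t)$, and this bound tends to $2/(\lambda-1)$.

By Tychonoff's theorem, a subnet of $(d_t)$ converges pointwise to some $d\in\mathcal D$ as $t\uparrow 1/\lambda$. Each value of $Td_t$ involves at most two values of $d_t$, so $Td=\lambda d$. Finally, $d_t(x,x)=1/((1-t)A(t))\to0$, so $d$ vanishes on the diagonal. ∎

The equation $Td=\lambda d$ gives $\lambda\,d(x,c_0)=d(2x,\theta)$, and also the following two rules:
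$$d(2x,2y)\le\lambda\,d(x,y),\quad\text{with equality if $(x,y)$ is not separated;}\tag{2}$$
$$d(x,y)=d(x,c_0)+d(c_0,y)\quad\text{if $(x,y)$ is separated.}\tag{3}$$

Put $\gamma=\sqrt\lambda-1\in(0,1)$, and let $m$ be the least integer with
$$\lambda^m>2\sqrt\lambda=2+2\gamma.\tag{4}$$
Then $m\ge2$. The critical orbit cannot return close to $c_0$ before time $m$:

**Lemma 5.** *For $1\le p<m$ we have $d(c_0,c_p)\ge\gamma^{p-1}$.*

*Proof.* Write $r_i=d(c_0,c_i)$, so $r_1=1$. Let $2\le p<m$, and let $\delta=r_j$ be the least of $r_1,\dots,r_{p-1}$. By induction $\delta\ge\gamma^{p-2}$, so it suffices to show $r_p\ge\gamma\delta$. Suppose not. Then $\delta+r_p<\sqrt\lambda\,\delta$.

Put $k=p-j$, so $1\le k<p$. By (2),
$$r_k\le d(c_k,c_p)+r_p\le\lambda^k\delta+r_p\le\lambda^k(\delta+r_p)<\lambda^{k+1/2}\delta .$$
Hence, for $0\le s<j$,
$$d(c_s,c_{s+k})\le\lambda^sr_k<\lambda^{p-1/2}\delta\le2\delta,$$
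where the last inequality uses $p<m$.

None of these pairs $(c_s,c_{s+k})$ is separated. For $s=0$ the pair contains $c_0$. For $s\ge1$ both indices lie between $1$ and $p-1$, so separation would give distance at least $2\delta$ by (3). The equality case of (2) now yields
$$\lambda\delta\le\lambda^jr_k=d(c_j,c_p)\le\delta+r_p<\sqrt\lambda\,\delta,$$
a contradiction. ∎

## 4. Comparing two angles

**Proposition 6.** *Let $I$ be a closed arc with endpoints $\theta$ and $\varphi$, whose $d$-diameter is at most $\eta$, where $\eta>0$. Then*
$$|\lambda(\varphi)-\lambda(\theta)|\le K(\lambda)\,\eta,\qquad K(\lambda):=2m\,8^m\gamma^{-m-2}.$$

Note that $K$ is a nonincreasing function of $\lambda\in(1,2]$.

*Proof.* Put $S=T_\varphi$ and
$$E=m2^m\eta,\qquad b=E/\gamma,\qquad B=2(4/\gamma)^m ,$$
so that $K(\lambda)\eta=bB/\gamma$. Since $|\lambda(\varphi)-\lambda|\le1$ in any case, we may assume
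$$bB\le\gamma.\tag{5}$$
This implies $b<1$ and $E\le 1/B\le\gamma^m/4$.

**Step 1: $d$ is almost an eigenfunction of $S$.** We claim that $|Sd-Td|\le2\eta$ at every pair $(x,y)$.

If neither $\theta$ nor $\varphi$ separates the pair, the difference is $0$. If both do, it is at most $2d(\theta,\varphi)\le 2\eta$.

Suppose that exactly one of them, say $\psi$, separates the pair. As the parameter moves along $I$ from $\theta$ to $\varphi$, one of its critical angles must meet $x$ or $y$. So $2x\in I$ or $2y\in I$, and the absolute difference is
$$d(2x,\psi)+d(\psi,2y)-d(2x,2y)\le2\min\{d(2x,\psi),\,d(2y,\psi)\}\le2\eta .$$

This proves the claim. Now $S^kd-\lambda^kd=\sum_{i<k}\lambda^{k-1-i}S^i(Sd-Td)$, and both $\|S\|$ and $\lambda$ are at most $2$. Therefore
$$|S^kd-\lambda^kd|\le k2^k\eta\le E\qquad(1\le k\le m).\tag{6}$$

**Step 2: short pairs are cut at most once in $m$ steps.** We claim that
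$$S^m\mathbf 1\le2+Bd.\tag{7}$$

Consider the pieces of $(x,y)$ for the operator $S$. We may assume that there are more than two at time $m$. Then cuts occur at two different steps at least. Let $j<k\le m$ be the first two such steps, and put $p=k-j$, so $1\le p<m$.

The pieces at time $j$ are $(2^jx,\varphi)$ and $(\varphi,2^jy)$. Both pieces at time $k-1$ therefore have $2^{p-1}\varphi$ as an endpoint. So the cut at step $k$ produces a piece with endpoints $\varphi$ and $2^p\varphi$. By (6),
$$d(\varphi,2^p\varphi)\le S^kd(x,y)\le2^md(x,y)+E .$$

On the other hand, $d(\theta,2^p\theta)=\lambda\,d(c_0,c_p)\ge\gamma^m$ by Lemma 5, and $d(2^p\theta,2^p\varphi)\le2^p\eta$ by (2). Hence
$$d(\varphi,2^p\varphi)\ge\gamma^m-(1+2^p)\eta\ge\gamma^m-E .$$
Together these give $2^md(x,y)\ge\gamma^m-2E\ge\gamma^m/2$. Thus $Bd(x,y)\ge2^m\ge S^m\mathbf 1(x,y)$, which proves (7).

**Step 3: two test functions.** By (4) and (5),
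$$E+2b=(2+\gamma)b\le(\lambda^m-bB)\,b.$$
So (6) and (7) give
$$
\begin{aligned}
S^m(d+b)&\le(\lambda^m+bB)\,d+(E+2b)\le(\lambda^m+bB)(d+b),\\
S^m(d-b)&\ge(\lambda^m-bB)\,d-(E+2b)\ge(\lambda^m-bB)(d-b).
\end{aligned}
$$
Both inequalities can be iterated, because $S$ preserves order and $\lambda^m-bB>0$. In the first we use $b\mathbf 1\le d+b$, and we evaluate the second at $(c_0,c_1)$. For all $n$ this gives
$$b\,\|S^{mn}\|\le(\lambda^m+bB)^n\,\|d+b\|,\qquad \|S^{mn}\|\,\|d-b\|\ge(\lambda^m-bB)^n\,(1-b).$$

Since $0<b<1$, taking $n$-th roots and letting $n\to\infty$ yields $|\lambda(\varphi)^m-\lambda^m|\le bB$. As $\lambda(\varphi)\ge1$ and $\lambda\ge1$, we conclude that $|\lambda(\varphi)-\lambda|\le bB\le K(\lambda)\eta$. ∎

## 5. Proof of the main results

It remains to bound the $d$-diameter of a short arc.

**Lemma 7.** *If $n\ge1$ and $|x-\theta|\le2^{-n}$, then $T^n\mathbf 1(\theta,x)\le P_n(\theta)$.*

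*Proof.* Let $J$ be an arc of length at most $2^{-n}$ with endpoints $\theta$ and $x$. For $1\le k\le n$, the arc $2^{k-1}J$ has length at most $1/2$, so its interior contains at most one critical angle.

By induction on $k$, the pieces at time $k-1$ are the pairs of endpoints of the arcs in a subdivision of $2^{k-1}J$. Indeed, a separated piece has a critical angle $c$ in the interior of its arc, and cutting the piece amounts to subdividing at $c$ and then doubling.

So at most one cut occurs at step $k$. If one occurs, then
$$0<|2^{k-1}\theta-c|<2^{k-1-n}\le\tfrac12,$$
because $2^{k-1}\theta$ is an endpoint of $2^{k-1}J$ and $c$ is an interior point. Doubling gives $0<|2^k\theta-\theta|<2^{k-n}$. Each cut adds one piece, and the lemma follows. ∎

**Proof of Theorem 1.** Put $\lambda_0=e^{h_0}$, so that $1<\lambda_0\le\lambda=\lambda(\theta)$. Let $I$ be an arc of length at most $2^{-n}$ joining $\theta$ to $\varphi$. For $x\in I$, Lemmas 4 and 7 give
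$$d(\theta,x)=\lambda^{-n}\,T^nd(\theta,x)\le\frac{2}{\lambda_0-1}\,P_n(\theta)\,\lambda^{-n}.$$
The $d$-diameter of $I$ is at most twice this bound. By Proposition 6,
$$|h(\varphi)-h(\theta)|\le|\lambda(\varphi)-\lambda(\theta)|\le\frac{4K(\lambda_0)}{\lambda_0-1}\,P_n(\theta)\,e^{-nh(\theta)}.\qquad∎$$

**Proof of Corollary 2.** *Continuity.* Fix $h_0>0$. Suppose that two angles at distance at most $2^{-n}$ have entropies differing by at least $h_0$. The larger entropy is then at least $h_0$, so Theorem 1 gives $h_0\le C(n+1)e^{-nh_0}$. This is false for all large $n$. Hence $h$ is uniformly continuous.

*(a)* Given $\varphi\neq\theta$, choose $n\ge1$ with $2^{-n-1}<|\varphi-\theta|\le2^{-n}$. Since $h(\theta)\le\log2$, Theorem 1 gives
$$|h(\varphi)-h(\theta)|\le2C\,P_n(\theta)\,|\varphi-\theta|^{h(\theta)/\log2}.\tag{8}$$
Now use $P_n(\theta)\le2n\le2\log_2(1/|\varphi-\theta|)$.

*(b)* Let $a$ be as in the definition of non-recurrence. Every $k$ counted in $P_n(\theta)$ satisfies $a<2^{k-n}\le1$. So $P_n(\theta)\le2+\log_2(1/a)$ for all $n$, and (8) gives the claim.

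*(c)* By continuity, $h\ge h(\theta)-\varepsilon/2$ on a neighbourhood $U$ of $\theta$. Apply (a) at $\psi\in U$, with $h_0=h(\theta)-\varepsilon/2$. For $\varphi\in U$ with $s=|\varphi-\psi|>0$ we obtain
$$|h(\varphi)-h(\psi)|\le\Big(C'\,s^{\varepsilon/(2\log2)}\log\tfrac1s\Big)\,s^{(h(\theta)-\varepsilon)/\log2}.$$
The factor in brackets is at most $1$ once $U$ is small enough. ∎

## References

[BR] O. F. Bandtlow, H. H. Rugh, *Entropy-continuity for interval maps with holes*, arXiv:1510.06043.

[BS] H. Bruin, D. Schleicher, *Hausdorff dimension of biaccessible angles for quadratic polynomials*, arXiv:1205.2544.

[DS] D. Dudko, D. Schleicher, *Core entropy of quadratic polynomials* (with an appendix by W. Jung), Arnold Math. J. 6 (2020), 333–385.

[HS] M. Haßler, D. Schleicher, *Hölder continuity of core entropy for non-recurrent quadratic polynomials*, arXiv:2403.18109.

[J] W. Jung, *Core entropy and biaccessibility of quadratic polynomials*, arXiv:1401.4792.

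[K] J. Kewarth, *The local Hölder exponent of core entropy*, arXiv:2611.36712.

[KL] G. Keller, C. Liverani, *Stability of the spectrum for transfer operators*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 28 (1999), 141–152.

[MT] J. Milnor, W. Thurston, *On iterated maps of the interval*, in: Dynamical Systems, Lecture Notes in Math. 1342, Springer, 1988, 465–563.

[T+] W. Thurston, H. Baik, Y. Gao, J. Hubbard, Tan Lei, K. Lindsey, D. Thurston, *Degree-$d$-invariant laminations*, arXiv:1906.05324.

[Ti1] G. Tiozzo, *Continuity of core entropy of quadratic polynomials*, Invent. Math. 203 (2016), 891–921.

[Ti2] G. Tiozzo, *The local Hölder exponent for the entropy of real unimodal maps*, arXiv:1707.01575.
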